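\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\numberwithin{equation}{section}

\begin{document}

\title[On finiteness of extension groups]{On finiteness of extension groups for shifted Yangians}
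\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated module in the category $\cO$ of a shifted Yangian has a resolution by free modules of finite rank. It follows that the extension groups between simple modules, taken among all modules, are finite-dimensional in every degree. In degree one this confirms an expectation of Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes. Taken inside $\cO$, the groups are finite-dimensional up to degree two, and we show that this fails in degree three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Shifted Yangians were introduced by Brundan and Kleshchev \cite{BK} in type $A$. The definition was extended to all simple Lie algebras in \cite{KWWY} and to arbitrary shifts in \cite{BFN}. Their truncations quantize generalized slices in the affine Grassmannian. The category $\cO$ of a fixed truncation was described in simply laced type in \cite{KTWWY}, and the category $\cO$ of the whole shifted Yangian was studied by Hernandez and Zhang \cite{HZ}.

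Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} recently compared extensions in these two settings. They show that all extensions between two non-isomorphic simple modules can be computed in a single, sufficiently large truncation, provided that the corresponding group $\Ext^1$ is finite-dimensional. They expect that this proviso always holds, and leave it open; see \cite[Theorem 5.44]{KLLPW} and the paragraph following its proof.

For finite-dimensional modules over current Lie algebras, extensions of small degree have been studied in \cite{Ko,BDMN}, among other places. The present problem has further sources of infinite-dimensionality. Simple modules in $\cO$ usually have infinitely many weights, and the usual degeneration of a shifted Yangian to a subalgebra of a current algebra requires a dominant shift. Moreover, the Cartan subalgebra is a polynomial ring in infinitely many variables, so that extension groups from Verma modules can be infinite-dimensional; see Example \ref{ex:verma}. In this paper we settle the problem for all types and all shifts, and we treat its analogues in higher degrees.

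\subsection{}
Let $\g$ be a finite-dimensional complex simple Lie algebra, and let $Y_\mu$ be its shifted Yangian for an arbitrary coweight $\mu$. We write $\cO_\mu$ for the category of $Y_\mu$-modules which are direct sums of finite-dimensional generalized weight spaces, with weights bounded from above. We write $\cO_\mu^{\rm ss}$ for the full subcategory of modules whose generalized weight spaces are ordinary weight spaces. Precise definitions are given in Section \ref{sec:catO}. Extension groups in an abelian category are understood in the sense of Yoneda, and $\Ext_{Y_\mu}$ refers to the category of all $Y_\mu$-modules.

\begin{thmA}
Let $M,N\in\cO_\mu$, and suppose that $M$ is finitely generated.
\begin{enumerate}
\item The module $M$ has a resolution by free $Y_\mu$-modules of finite rank.
\item The space $\Ext^n_{Y_\mu}(M,N)$ is finite-dimensional for every $n\geq 0$.
\item The space $\Ext^n_{\cO_\mu}(M,N)$ is finite-dimensional for $n\leq 2$. The same holds in $\cO^{\rm ss}_\mu$ if $M$ and $N$ belong to it.
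\end{enumerate}
\end{thmA}

Taking $n=1$ and $M,N$ simple, we see that the finiteness hypothesis in \cite{KLLPW} is always satisfied. This conclusion is independent of the variant of category $\cO$ that one uses, because $\Ext^1$ in a full abelian subcategory is a subspace of $\Ext^1_{Y_\mu}$.

The bound on $n$ in Part (3) cannot be raised.

\begin{thmB}
Let $\g=\slt$ and $\mu=0$, and let $\C$ be the trivial module. Then $\Ext^3_{\cO_0}(\C,\C)$ has uncountable dimension. In particular, the natural map from this space to $\Ext^3_{Y_0}(\C,\C)$ is not injective.
\end{thmB}

This differs from the situation for a semisimple Lie algebra. There, by a theorem of Coulembier and Mazorchuk \cite{CM}, the thick category $\cO$ has the same extension groups as the category of all modules.

\subsection{}
Section \ref{sec:pre} contains the definitions and the facts about shifted Yangians that we use. Theorem A is proved in Section \ref{sec:fin}. We first bound the homology of the Lie algebras $t^K\g[t]$ and use this to treat dominant shifts. We then reach arbitrary shifts by inducing along a shift homomorphism, whose spectral parameter is chosen anew for each module. In Section \ref{sec:three} we attach to each coset in $\C/\Z$ an exact functor from $\cO_0$ to $\slt$-modules, and deduce Theorem B.

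\section{Preliminaries}\label{sec:pre}

All algebras are over $\C$. Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$ with simple roots $\alpha_i$, $i\in I$. Let $Q$ be the root lattice and $Q_+=\sum_i\Z_{\geq0}\alpha_i$. We normalize the invariant form on $\h^*$ so that short roots have square length $2$, and put $d_{ij}=(\alpha_i,\alpha_j)/2$. A coweight $\mu$ is identified with the tuple of integers $\mu_i=\mu(\alpha_i)$. It is \emph{dominant} if all $\mu_i\geq0$.

\subsection{Shifted Yangians}

\subsubsection{}
The algebra $Y_\mu$ has generators $x^\pm_{i,r}$ and $\xi_{i,m}$, where $i\in I$, $r\in\Z_{\geq0}$ and $m\in\Z$. Its defining relations are
\begin{align}
&[\xi_{i,m},\xi_{j,m'}]=0,\qquad \xi_{i,-\mu_i-1}=1,\qquad \xi_{i,m}=0\ \text{ for } m<-\mu_i-1,\label{Y1}\\
&[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s},\label{Y2}\\
&[\xi_{i,m+1},x^\pm_{j,r}]-[\xi_{i,m},x^\pm_{j,r+1}]=\pm d_{ij}(\xi_{i,m}x^\pm_{j,r}+x^\pm_{j,r}\xi_{i,m}),\label{Y3}\\
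&[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm d_{ij}(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),\label{Y4}\\
&\sum_{\sigma\in S_k}\ad(x^\pm_{i,r_{\sigma(1)}})\cdots\ad(x^\pm_{i,r_{\sigma(k)}})(x^\pm_{j,s})=0
\quad\text{for } i\neq j,\ k=1-2d_{ij}/d_{ii}.\label{Y5}
\end{align}
It is graded by $Q$, with $x^\pm_{i,r}$ of weight $\pm\alpha_i$ and $\xi_{i,m}$ of weight $0$. We put
\[
\xi_i(u)=\sum_{m\in\Z}\xi_{i,m}u^{-m-1},\qquad
x_i^\pm(p)=\sum_r p_r\,x^\pm_{i,r}\quad\text{for } p=\sum_r p_rt^r\in\C[t].
\]
Set $H_i=\xi_{i,-\mu_i}$ and $T_i=\xi_{i,1-\mu_i}-\frac12H_i^2$. The cases $m=-\mu_i-1$ and $m=-\mu_i$ of \eqref{Y3} give
\begin{equation}\label{eq:HT}
[H_i,x^\pm_j(p)]=\pm2d_{ij}\,x^\pm_j(p),\qquad [T_i,x^\pm_j(p)]=\pm2d_{ij}\,x^\pm_j(tp).
\end{equation}

\subsubsection{}
Let $Y^\pm$ and $Y^0_\mu$ be the subalgebras generated by the $x^\pm_{i,r}$ and by the $\xi_{i,m}$, respectively. We use the PBW theorem in the following form; see \cite{Le1} for $\mu=0$, and \cite[Section 3]{FKPRW} and \cite{HZ} in general.
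\begin{itemize}
\item[(P1)] Multiplication $Y^-\otimes Y^0_\mu\otimes Y^+\to Y_\mu$ is bijective. The algebra $Y^0_\mu$ is the polynomial ring in the $\xi_{i,m}$ with $m\geq-\mu_i$. The algebras $Y^\pm$, with their given generators, do not depend on $\mu$.
\item[(P2)] Filter $Y^\pm$ and $Y_0$ by placing $x^\pm_{i,r}$ and $\xi_{i,r}$ in degree $r$, for $r\geq 0$. Then $\gr Y^\pm\cong U(\n^\pm[t])$ and $\gr Y_0\cong U(\g[t])$. The symbol of $x^\pm_{i,r}$ is $x_i^\pm t^r$, for fixed root vectors $x_i^\pm\in\g_{\pm\alpha_i}$.
\end{itemize}
We denote these filtrations by $F_\bullet$.

\subsubsection{}
Let $\nu$ be a dominant coweight and let $a\in\C$. The defining relations show that there is a homomorphism $\iota_a\colon Y_{\mu+\nu}\to Y_\mu$ with
\begin{equation}\label{eq:shift}
x_i^+(p)\mapsto x_i^+(p),\qquad x_i^-(p)\mapsto x_i^-\big((t-a)^{\nu_i}p\big),\qquad \xi_i(u)\mapsto(u-a)^{\nu_i}\xi_i(u).
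\end{equation}
This is the shift homomorphism of \cite{FKPRW}, with a spectral parameter as in \cite{HZ}. Define Lie subalgebras of $\g[t]$ by
\[
\n^-_\nu=\bigoplus_{\beta>0}\g_{-\beta}\otimes t^{\nu(\beta)}\C[t],\qquad \fl_\nu=\n^-_\nu\oplus\h[t]\oplus\n^+[t].
\]
For all large $K$, the subspace $t^K\g[t]$ is an ideal of finite codimension in $\fl_\nu$.

\begin{lem}\label{lem:free}
Let $\nu$ be dominant.
\begin{enumerate}
\item Via $\iota_a$, the algebra $Y_\mu$ is a free right $Y_{\mu+\nu}$-module. It has a basis $\mathcal B\subset Y^-$ consisting of weight vectors, with finitely many of each weight.
\item The map $\iota_0\colon Y_\nu\to Y_0$ is injective, and $\gr Y_\nu\cong U(\fl_\nu)$ for the filtration induced from $Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\iota_a$ is the identity on $Y^+$. It maps $Y^0_{\mu+\nu}$ isomorphically onto $Y^0_\mu$, by a unitriangular change of variables. On the component of $Y^-$ of weight $-\gamma$, it maps $F_k$ into $F_{k+\nu(\gamma)}$. The resulting endomorphism of $\gr Y^-=U(\n^-[t])$ sends $x_i^-t^r$ to $x_i^-t^{r+\nu_i}$, so it is injective with image $U(\n^-_\nu)$.

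The subalgebra $\n^-_\nu$ has a finite-dimensional complement in $\n^-[t]$ spanned by homogeneous root vectors. The ordered monomials in these vectors form a basis of $U(\n^-[t])$ as a right $U(\n_\nu^-)$-module. Lift them to weight vectors of $Y^-$. Since the filtration is exhaustive and bounded below, $\iota_a$ is injective on $Y^-$ and the lifts form a basis $\mathcal B$ of $Y^-$ as a right $\iota_a(Y^-)$-module. Part (1) follows by applying (P1) to $Y_\mu$ and to $Y_{\mu+\nu}$.

In particular, $\iota_0\colon Y_\nu\to Y_0$ is injective. By (P1), (P2) and the first paragraph, its image is spanned by the ordered monomials in a family of elements whose symbols form a basis of $\fl_\nu$. The symbols of these monomials are linearly independent in $U(\g[t])$ and span $U(\fl_\nu)$. This proves Part (2).
\end{proof}

\subsection{The category $\cO$}\label{sec:catO}

For a $Y_\mu$-module $M$ and $\lambda\in\h^*$, let $M_\lambda$ be the subspace on which all $H_i-(\lambda,\alpha_i)$ act locally nilpotently. The category $\cO_\mu$ consists of the modules $M=\bigoplus_\lambda M_\lambda$ such that all $M_\lambda$ are finite-dimensional and the weights of $M$ lie in a finite union of sets of the form $\lambda-Q_+$. It is closed under submodules, quotients and extensions in the category of all $Y_\mu$-modules. The full subcategory $\cO^{\rm ss}_\mu$ is defined by requiring the $H_i$ to act semisimply.

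Let $M\in\cO_\mu$. For fixed $i$, $\lambda$ and sign, consider
\begin{equation}\label{eq:ideal}
J^\pm_{i,\lambda}(M)=\{p\in\C[t]\mid x_i^\pm(p)M_\lambda=0\}.
\end{equation}
This is an ideal of $\C[t]$ by \eqref{eq:HT}, since $T_i$ preserves $M_\lambda$. It is non-zero because $\Hom_\C(M_\lambda,M_{\lambda\pm\alpha_i})$ is finite-dimensional.

\begin{lem}\label{lem:noeth}
Every finitely generated module $M\in\cO_\mu$ is noetherian.
\end{lem}

\begin{proof}
Choose generators of weights $\lambda_1,\dots,\lambda_m$, and let $V$ be the sum of the $M_\lambda$ with $\lambda\in\bigcup_j(\lambda_j+Q_+)$. Then $V$ is finite-dimensional and stable under $Y^0_\mu$ and $Y^+$, so $M=Y^-V$. Put $F_kM=(F_kY^-)V$. The $U(\n^-[t])$-module $\gr M$ is generated by $V$.

For each positive root $\beta$ and each $r\geq0$, choose $y_{\beta,r}\in F_rY^-$ of weight $-\beta$ whose symbol spans $\g_{-\beta}t^r$. The restrictions $y_{\beta,r}|_V$ lie in a finite-dimensional space of linear maps. Hence there is a $K$ such that they are all linear combinations of those with $r<K$. Thus $y_{\beta,r}V\subset F_{r-1}M$ for $r\geq K$. This says that $t^K\n^-[t]$ annihilates $V\subset\gr M$. Being an ideal, it annihilates all of $\gr M$.

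So $\gr M$ is a finitely generated module over the enveloping algebra of a finite-dimensional Lie algebra, and is noetherian. Consequently $M$ is noetherian over $Y^-$, and hence over $Y_\mu$.
\end{proof}

The next example shows that Theorem A does not extend to all highest weight modules.

\begin{ex}\label{ex:verma}
Let $\mu=0$, and let $\C$ be the trivial module, on which all $x^\pm_{i,r}$ and $\xi_{i,r}$ with $r\geq0$ act by zero. Put $B=Y^0_0Y^+$, and consider the Verma module $Y_0\otimes_B\C$. It does not lie in $\cO_0$, since its weight spaces of weight $-\alpha_i$ are infinite-dimensional. We have
\[
\Ext^1_{Y_0}(Y_0\otimes_B\C,\C)\cong\Ext^1_B(\C,\C).
\]
This space is infinite-dimensional, because $B$ has the polynomial ring $Y^0_0$ as a quotient.
\end{ex}

\subsection{Modules of type $FP_n$}

A module $X$ over a ring is of type $FP_n$ if it has a free resolution whose terms in degrees $\leq n$ have finite rank. Thus $FP_0$ means finitely generated. It is of type $FP_\infty$ if it is of type $FP_n$ for all $n$; equivalently, it has a resolution by free modules of finite rank. For an exact sequence $0\to X'\to X\to X''\to0$ and $n\geq1$, we have the following standard facts; see \cite[Chapter I]{Bi}.
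\begin{itemize}
\item[(F1)] If $X$ is of type $FP_n$ and $X'$ is of type $FP_{n-1}$, then $X''$ is of type $FP_n$.
\item[(F2)] If $X$ and $X''$ are of type $FP_n$, then $X'$ is of type $FP_{n-1}$.
\end{itemize}

\begin{lem}\label{lem:lift}
Let $R$ be a filtered algebra and $X$ a filtered $R$-module, both filtrations being exhaustive and indexed by $\Z_{\geq0}$. If $\gr X$ is of type $FP_n$ over $\gr R$, then $X$ is of type $FP_n$ over $R$.
\end{lem}

\begin{proof}
Lift finitely many homogeneous generators of $\gr X$. This gives a filtered free module $P$ of finite rank and a map $P\to X$ which is surjective on each term of the filtration. In particular the lemma holds for $n=0$. With the induced filtration, the kernel $X'$ satisfies $\gr X'=\ker(\gr P\to\gr X)$. If $n\geq1$, then $\gr X'$ is of type $FP_{n-1}$ by (F2). By induction so is $X'$, and we conclude by (F1).
\end{proof}

\section{Finiteness of extension groups}\label{sec:fin}

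\subsection{Homology of $t^K\g[t]$}

For $K=1$, the homology in the next proposition was computed by Garland and Lepowsky \cite{GL}. For general $K$ we need only its finiteness, for which we give a direct proof. It uses a Laplace operator in the manner of Kostant \cite{Kos} and Garland \cite{Ga}, with an estimate in place of an exact formula.

\begin{prop}\label{prop:hom}
Let $K\geq1$ and $\fk=t^K\g[t]$. Then $H_n(\fk,\C)$ is finite-dimensional for every $n$.
\end{prop}

\begin{proof}
For $\omega\in\Lambda\fk$, let $\varepsilon_\omega$ denote left multiplication by $\omega$. Up to a sign convention, the Chevalley--Eilenberg boundary $\partial$ on $\Lambda\fk$ is determined by
\[
\partial(1)=0,\qquad \partial\varepsilon_y+\varepsilon_y\partial=\ad_y\quad\text{for }y\in\fk.
\]
The complex is graded by the total degree $d$ in $t$, and each component $(\Lambda^n\fk)_d$ is finite-dimensional. We shall show that, for fixed $n$, there is no homology when $d$ is large.

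Let $\{x_b\}$ and $\{x^b\}$ be bases of $\g$ which are dual for the Killing form, so that $\sum_b[[x,x_b],x^b]=x$ for all $x\in\g$. Put
\[
\theta_{m,m'}(x)=\sum_b[x,x_b]t^m\wedge x^bt^{m'},\qquad
\delta(xt^r)=\sum_{\substack{m+m'=r\\ m,m'\geq K}}\theta_{m,m'}(x)\quad\text{for }r\geq K.
\]
Then
\begin{equation}\label{eq:diag}
\partial\delta(xt^r)=\max(r-2K+1,0)\,xt^r.
\end{equation}
Extend $\delta$ to an odd derivation of $\Lambda\fk$, and set $\square=\partial\delta+\delta\partial$. This operator preserves each $(\Lambda^n\fk)_d$. For $y,z\in\fk$, define
\[
c(y,z)=\delta[y,z]-\ad_y(\delta z)+\ad_z(\delta y)\in\Lambda^2\fk .
\]

We first express $\square$ in terms of $c$. From $\delta\varepsilon_y+\varepsilon_y\delta=\varepsilon_{\delta y}$ we obtain
\[
[\square,\varepsilon_y]=[\partial,\varepsilon_{\delta y}]+[\delta,\ad_y].
\]
For $v,w\in\fk$ we have $[\partial,\varepsilon_{v\wedge w}]=\varepsilon_{[v,w]}+\varepsilon_w\ad_v-\varepsilon_v\ad_w$. The last two terms form the odd derivation which sends $z\in\fk$ to $\ad_z(v\wedge w)$. Therefore $[\square,\varepsilon_y]-\varepsilon_{\partial\delta y}$ is the odd derivation which sends $z$ to $c(y,z)$. Since $\square(1)=0$, induction on $n$ gives
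\begin{equation}\label{eq:box}
\begin{split}
\square(y_1\wedge\dots\wedge y_n)={}&\sum_j y_1\wedge\dots\wedge\partial\delta y_j\wedge\dots\wedge y_n\\
&+\sum_{j<k}\pm\, c(y_j,y_k)\wedge y_1\wedge\cdots\widehat{y_j}\cdots\widehat{y_k}\cdots\wedge y_n.
\end{split}
\end{equation}

Next we bound $c$ by comparing $\delta$ with a cocycle. Identify $\g[t]\otimes\g[t]$ with $(\g\otimes\g)[t,s]$, and let $\Omega=\sum_bx_b\otimes x^b$. The map
\[
y\longmapsto\Big[\,y(t)\otimes1+1\otimes y(s),\ \frac{t+s}{2(t-s)}\,\Omega\,\Big]
\]
is a coboundary with values in $\g\otimes\g\otimes\C(t,s)$. By the invariance of $\Omega$, it sends $xt^r$ to $\frac{t+s}{2}\cdot\frac{t^r-s^r}{t-s}\,[x\otimes1,\Omega]$, which is a polynomial. Hence it induces a $1$-cocycle $\delta_0\colon\g[t]\to\Lambda^2\g[t]$, given for $r\geq1$ by
\[
\delta_0(xt^r)=\tfrac12\theta_{0,r}(x)+\sum_{0<m<r}\theta_{m,r-m}(x)+\tfrac12\theta_{r,0}(x).
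\]
Let $\eta=\delta-\delta_0\colon\fk\to\Lambda^2\g[t]$. Each $\eta(xt^r)$ is a combination of at most $2K$ of the $\theta_{m,m'}(x)$, with coefficients of absolute value at most $1$. Since $\delta_0$ is a cocycle,
\[
c(y,z)=\eta[y,z]-\ad_y(\eta z)+\ad_z(\eta y).
\]
Give $\Lambda\g[t]$ the $\ell^1$-norm for the basis of exterior monomials in the $x_bt^r$. Choose $C$, depending only on our basis of $\g$, which bounds all $\|[x_b,x_{b'}]\|$ and all $\|\theta_{m,m'}(x_b)\|$. For basis vectors $y,z\in\fk$ we get
\[
\|c(y,z)\|\leq 2KC^2+4KC^2+4KC^2=10KC^2.
\]

By \eqref{eq:diag}, the first sum in \eqref{eq:box} multiplies a basis monomial of degree $d$ by a number between $d-2Kn$ and $d$. Thus the operator norm on $(\Lambda^n\fk)_d$ satisfies
\[
\|\square-d\cdot\mathrm{id}\|\leq 2Kn+5KC^2n^2.
\]
If $d$ exceeds the right hand side, then $\square$ is invertible on $(\Lambda^n\fk)_d$. As it commutes with $\partial$, it is then bijective on the finite-dimensional subspace of cycles. But it maps cycles to boundaries, so every cycle in $(\Lambda^n\fk)_d$ is a boundary.
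\end{proof}

\begin{cor}\label{cor:lie}
Let $K\geq 1$, and let $\fl$ be a Lie subalgebra of $\g[t]$ containing $\fk=t^K\g[t]$. Every finitely generated $U(\fl)$-module annihilated by $\fk$ is of type $FP_\infty$ over $U(\fl)$.
\end{cor}

\begin{proof}
The algebra $U(\fk)$ is connected graded. The $n$-th term of the minimal graded free resolution of its trivial module is $U(\fk)\otimes H_n(\fk,\C)$, which has finite rank by Proposition \ref{prop:hom}. Since $U(\fl)$ is free over $U(\fk)$, the module $U(\fl/\fk)=U(\fl)\otimes_{U(\fk)}\C$ is of type $FP_\infty$ over $U(\fl)$.

The algebra $U(\fl/\fk)$ is noetherian. Hence every module $X$ as in the statement is a quotient of some $U(\fl/\fk)^{\oplus m}$ by another such module. By (F1) and induction on $n$, all these modules are of type $FP_n$.
\end{proof}

\subsection{Dominant shifts}

\begin{prop}\label{prop:dom}
If $\mu$ is dominant, then every finitely generated module $M\in\cO_\mu$ is of type $FP_\infty$ over $Y_\mu$.
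\end{prop}

\begin{proof}
Filter $Y_\mu$ as in Lemma \ref{lem:free}(2), so that $\gr Y_\mu=U(\fl_\mu)$. Let $V$ be a finite sum of weight spaces which generates $M$, and put $F_kM=(F_kY_\mu)V$. Then $\gr M$ is generated by $V$.

We argue as in Lemma \ref{lem:noeth}. Choose $K_0\geq1$ with $t^{K_0}\g[t]\subset\fl_\mu$, and a basis $\{x_b\}$ of $\g$ consisting of weight vectors. For $r\geq K_0$, lift $x_bt^r$ to an element $y_{b,r}\in F_rY_\mu$ of the same weight. The restrictions $y_{b,r}|_V$ span a finite-dimensional space. So there is a $K>K_0$ such that this space is spanned by the restrictions with $r<K$. It follows that the ideal $t^K\g[t]$ of $\fl_\mu$ annihilates $V\subset\gr M$, and hence annihilates $\gr M$. Now apply Corollary \ref{cor:lie} and Lemma \ref{lem:lift}.
\end{proof}

\subsection{Arbitrary shifts}

To apply Proposition \ref{prop:dom} to a restricted module, we must make sure that it is still finitely generated. This is the purpose of the spectral parameter in \eqref{eq:shift}.

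\begin{lem}\label{lem:generic}
Let $M\in\cO_\mu$ and let $\nu$ be dominant. Then $\iota_a^*M\in\cO_{\mu+\nu}$ for every $a\in\C$. For all $a$ outside a countable set, $M$ and $\iota_a^*M$ have the same submodules.
\end{lem}

\begin{proof}
We have $\iota_a(H_i)=H_i-a\nu_i$. So the two modules have the same weight spaces, with labels differing by a translation. This proves the first assertion.

The module $M$ has countably many weights. Choose $a$ which is not a root of the monic generator of any of the ideals $J^-_{i,\lambda}(M)$ in \eqref{eq:ideal}. Let $M'$ be a submodule of $\iota_a^*M$. It is stable under $Y^+$ and $Y^0_\mu$, and is therefore the sum of the spaces $M'\cap M_\lambda$. Given $i$, $\lambda$ and $p\in\C[t]$, there is a $q\in\C[t]$ with
\[
p\equiv(t-a)^{\nu_i}q\pmod{J^-_{i,\lambda}(M)}.
\]
Then $x_i^-(p)$ and $\iota_a(x_i^-(q))$ agree on $M_\lambda$. Hence $M'$ is stable under $Y^-$ as well.
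\end{proof}

We can now prove Part (1) of Theorem A.

\begin{thm}\label{thm:FP}
For every coweight $\mu$, every finitely generated module in $\cO_\mu$ is of type $FP_\infty$ over $Y_\mu$.
\end{thm}

\begin{proof}
We show by induction on $n$ that all finitely generated modules in $\cO_\mu$ are of type $FP_n$. There is nothing to prove for $n=0$. Let $n\geq1$ and let $M\in\cO_\mu$ be finitely generated.

Fix a dominant $\nu$ such that $\mu+\nu$ is dominant. By Lemma \ref{lem:generic}, we can choose $a$ so that $\iota_a^*M$ is a finitely generated object of $\cO_{\mu+\nu}$. It is of type $FP_\infty$ by Proposition \ref{prop:dom}. Consider the module induced along $\iota_a$,
\[
\widetilde M=Y_\mu\otimes_{Y_{\mu+\nu}}\iota_a^*M.
\]
Induction is exact by Lemma \ref{lem:free}(1), and it preserves free modules of finite rank. Thus $\widetilde M$ is of type $FP_\infty$ over $Y_\mu$.

We claim that $\widetilde M\in\cO_\mu$. Indeed, $\widetilde M=\bigoplus_{b\in\mathcal B}b\otimes M$. If $b$ has weight $-\gamma$, then $b\otimes M_\lambda\subset\widetilde M_{\lambda-\gamma}$. There are finitely many $b$ for each $\gamma\in Q_+$, and the weights of $M$ lie in finitely many sets $\lambda-Q_+$. So the weight spaces of $\widetilde M$ are finite-dimensional, and its weights lie in the same sets.

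The action map gives an exact sequence
\[
0\to M'\to\widetilde M\to M\to0
\]
in $\cO_\mu$. By Lemma \ref{lem:noeth}, applied to $\widetilde M$, the module $M'$ is finitely generated. It is therefore of type $FP_{n-1}$ by the induction hypothesis, and $M$ is of type $FP_n$ by (F1).
\end{proof}

\subsection{Extension groups}

A free resolution of finite rank does not by itself give finite-dimensional extension groups, since $N$ may be infinite-dimensional. We also have to use the weight grading.

\begin{prop}\label{prop:ext}
Let $M,N\in\cO_\mu$, with $M$ finitely generated. Then $\Ext^n_{Y_\mu}(M,N)$ is finite-dimensional for every $n$.
\end{prop}

\begin{proof}
Regard $M$ and $N$ as $\h^*$-graded modules over the $Q$-graded algebra $Y_\mu$. By Theorem \ref{thm:FP} and (F2), we can construct step by step a resolution $P_\bullet\to M$ by graded free modules of finite rank, with maps of degree zero. Then
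\[
\Hom_{Y_\mu}(P_\bullet,N)=\bigoplus_{\gamma\in\h^*}C^\bullet_\gamma,
\]
where $C^\bullet_\gamma$ is the subcomplex of maps of degree $\gamma$. Each $C^n_\gamma$ is a finite direct sum of weight spaces of $N$, and so is finite-dimensional. It remains to show that $C^\bullet_\gamma$ is exact for $\gamma\neq0$.

Choose $i$ with $(\gamma,\alpha_i)\neq0$. On a graded module $X$, let $z_X$ act as $H_i-(\lambda,\alpha_i)$ on the component of degree $\lambda$. By \eqref{eq:HT}, this is a $Y_\mu$-endomorphism of $X$, and it commutes with homomorphisms of degree zero. For $\varphi\in C^n_\gamma$ we have
\begin{equation}\label{eq:z}
\varphi\circ z_{P_n}-z_N\circ\varphi=(\gamma,\alpha_i)\,\varphi.
\end{equation}
The two operations on the left are commuting chain endomorphisms of $C^\bullet_\gamma$. The second is nilpotent on $C^n_\gamma$, because $z_N$ is nilpotent on each weight space. The first induces on cohomology the action of $z_M$, which is nilpotent because $M$ is generated by finitely many weight vectors. By \eqref{eq:z}, the non-zero scalar $(\gamma,\alpha_i)$ acts nilpotently on $H^n(C^\bullet_\gamma)$. Hence this space is zero.
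\end{proof}

\begin{cor}\label{cor:O}
Let $M,N\in\cO_\mu$, with $M$ finitely generated, and let $n\leq2$. Then $\Ext^n_{\cO_\mu}(M,N)$ is finite-dimensional. If $M,N\in\cO^{\rm ss}_\mu$, then so is $\Ext^n_{\cO^{\rm ss}_\mu}(M,N)$.
\end{cor}

\begin{proof}
Let $\mathcal A$ be a Serre subcategory of an abelian category $\mathcal A'$. Then $\Ext^n_{\mathcal A}\to\Ext^n_{\mathcal A'}$ is bijective for $n\leq1$ and injective for $n=2$. To recall the reason, write a class in $\Ext^2_{\mathcal A}(M,N)$ as the product of an extension $0\to Z\to X\to M\to0$ in $\mathcal A$ with a class in $\Ext^1(Z,N)$. In either category, the product vanishes if and only if the latter class comes from $\Ext^1(X,N)$, and this condition is the same in $\mathcal A$ and in $\mathcal A'$. The first assertion now follows from Proposition \ref{prop:ext}.

The category $\cO^{\rm ss}_\mu$ is a Serre subcategory of the category $\mathcal W$ of all $Y_\mu$-modules on which the $H_i$ act semisimply. Put $S=\C[H_i\mid i\in I]$, and let $\C_\lambda$ be the one-dimensional $S$-module of weight $\lambda$. The module $P(\lambda)=Y_\mu\otimes_S\C_\lambda$ represents the functor $X\mapsto X_\lambda$ on $\mathcal W$, so it is projective there. By (P1), $Y_\mu$ is free over $S$. Inducing the Koszul resolution of $\C_\lambda$ therefore shows that $P(\lambda)$ is of type $FP_\infty$ over $Y_\mu$.

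By Theorem \ref{thm:FP} and (F2), the module $M$ thus has a resolution in $\mathcal W$ by finite direct sums of modules $P(\lambda)$. Hence $\Ext^n_{\mathcal W}(M,N)$ is finite-dimensional for all $n$, and the second assertion follows.
\end{proof}

Theorem \ref{thm:FP}, Proposition \ref{prop:ext} and Corollary \ref{cor:O} together prove Theorem A.

\section{The failure of finiteness in degree three}\label{sec:three}

In this section $\g=\slt$ and $\mu=0$. We drop the index $i$, and write $Y=Y_0$ and $\cO=\cO_0$. We denote the standard basis of $\slt$ by $e,f,h$.

\subsection{An $\slt$-action for each coset}

We separate the zeros and poles of $\xi(u)$ according to their classes in $\C/\Z$. The idea of correcting the currents by a factor of $\xi(u)$ and then taking residues is modelled on the work of Gautam and Toledano Laredo \cite{GTL}.

\subsubsection{}
For $p\in\C[t]$, let $\xi\langle p\rangle$ and $b\langle p\rangle$ be the coefficients of $u^{-1}$ in $p(u)\xi(u)$ and in $-p(u)\xi'(u)\xi(u)^{-1}$, respectively. Thus $b\langle1\rangle=0$ and
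\[
\log\xi(u)=\sum_{r\geq1}b\langle t^r\rangle\,\frac{u^{-r}}{r}.
\]
Relation \eqref{Y3} says that
\[
\xi(u)\,x^\pm(p)\,\xi(u)^{-1}=x^\pm\Big(\frac{u-t\pm1}{u-t\mp1}\,p\Big)
\]
as series in $u^{-1}$. Taking the logarithmic derivative gives the second of the following formulas, which goes back to Levendorskii \cite{Le2}. The first is \eqref{Y2}.
\begin{equation}\label{eq:rel}
[x^+(p),x^-(q)]=\xi\langle pq\rangle,\qquad
[b\langle q\rangle,x^\pm(p)]=\pm x^\pm\big((q(t+1)-q(t-1))\,p\big).
\end{equation}

Let $V\in\cO$. On each weight space, the maps $p\mapsto x^\pm(p)$ vanish on a non-zero ideal, by \eqref{eq:ideal}. By \eqref{eq:rel}, so does $p\mapsto\xi\langle p\rangle$. Hence $\xi(u)$ acts on each weight space by a rational function with value $1$ at $\infty$. Its inverse is then rational as well, so $p\mapsto b\langle p\rangle$ also vanishes on a non-zero ideal.

Consequently, as operators on $V$, the expressions $x^\pm(p)$, $\xi\langle p\rangle$ and $b\langle p\rangle$ make sense for $p$ in
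\[
\cF=\varprojlim_{J\neq0}\C[t]/J=\prod_{c\in\C}\C[[t-c]].
\]
The relations \eqref{eq:rel} remain valid for $p,q\in\cF$, by approximation on each weight space. We have
\begin{equation}\label{eq:res}
\xi\langle p\rangle=\sum_{c\in\C}\Res_{u=c}\,p(u)\xi(u),\qquad
b\langle p\rangle=-\sum_{c\in\C}\Res_{u=c}\,p(u)\xi'(u)\xi(u)^{-1}.
\end{equation}
All these operators commute with morphisms in $\cO$.

\subsubsection{}\label{sec:factor}
Fix a coset $A\in\C/\Z$. Let $1_A\in\cF$ be the idempotent whose component is $1$ at the points of $A$ and $0$ elsewhere. It is invariant under $t\mapsto t\pm1$. By \eqref{eq:rel}, the operator $b\langle1_A\rangle$ is therefore a $Y$-endomorphism of $V$.

On a finite sum of weight spaces, the $\xi_r$ generate a finite-dimensional commutative algebra. In each local factor of this algebra we can write
\begin{equation}\label{eq:local}
\xi(u)=\psi(u)\exp n(u).
\end{equation}
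Here $\psi$ is a scalar rational function with $\psi(\infty)=1$, and $n$ is a rational function with values in the nilpotent maximal ideal and $n(\infty)=0$. A derivative has no residues. So, by \eqref{eq:res}, the component of $b\langle1_A\rangle$ in this factor is the integer $-\sum_{c\in A}\operatorname{ord}_c\psi$. In particular $b\langle1_A\rangle$ is diagonalizable, and
\[
V\longmapsto V^A:=\ker b\langle1_A\rangle
\]
is an exact endofunctor of $\cO$.

On $V^A$, split the divisor of $\psi$ and the partial fractions of $n$ in \eqref{eq:local} into the parts supported in $A$ and outside $A$. Both parts of the divisor have degree zero. This gives a factorization
\[
\xi(u)=\xi_A(u)\,k(u)
\]
into commuting rational functions with value $1$ at $\infty$, where $\xi_A(u)^{\pm1}$ are regular outside $A$ and $k(u)^{\pm1}$ are regular on $A$. By \eqref{eq:res},
\begin{equation}\label{eq:logs}
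\log\xi_A(u)=\sum_{r\geq1}b\langle1_At^r\rangle\frac{u^{-r}}r,\qquad
\log k(u)=\sum_{r\geq1}b\langle(1-1_A)t^r\rangle\frac{u^{-r}}r.
\end{equation}

Let $R$ be the algebra of operators on $V^A$ generated by the $b\langle(1-1_A)t^r\rangle$. By \eqref{eq:rel}, it commutes with $x^\pm(p)$ for all $p\in1_A\cF$. On any finite sum $W$ of weight spaces of $V^A$, the rational function $k(u)^{-1}$ takes values in the finite-dimensional algebra $R|_W$, by \eqref{eq:logs}. Its Taylor expansions at the points of $A$ thus form an element
\[
\sum_j\kappa_j|_W\otimes p_j\in\End(W)\otimes1_A\cF,\qquad\kappa_j\in R,
\]
where the sum is finite. Define operators on $V^A$ by
\[
\mathsf e=x^+(1_A),\qquad \mathsf f|_W=\sum_jx^-(p_j)\,\kappa_j|_W,\qquad \mathsf h=b\langle1_At\rangle.
\]
The formulas for $\mathsf f$ are compatible as $W$ varies, since on each weight space they depend only on the action of $k(u)$ there.

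\begin{lem}\label{lem:sl2}
The operators $\mathsf e,\mathsf f,\mathsf h$ define an action of $\slt$ on $V^A$. This yields a $\C$-linear exact functor $\Phi_A$ from $\cO$ to the category of $\slt$-modules.
\end{lem}

\begin{proof}
The second formula in \eqref{eq:rel} gives $[\mathsf h,\mathsf e]=2\mathsf e$ and $[\mathsf h,\mathsf f]=-2\mathsf f$. To compute $[\mathsf e,\mathsf f]$ on a weight space, choose $W$ containing this space and its image under $\mathsf e$. As $\mathsf e$ commutes with the $\kappa_j$, formulas \eqref{eq:rel} and \eqref{eq:res} give
\[
[\mathsf e,\mathsf f]=\sum_j\xi\langle p_j\rangle\kappa_j
=\sum_{c\in A}\Res_{u=c}\,\xi(u)k(u)^{-1}
=\sum_{c\in A}\Res_{u=c}\,\xi_A(u).
\]
All poles of $\xi_A$ lie in $A$. So the last sum is the coefficient of $u^{-1}$ in $\xi_A(u)$, which is $\mathsf h$ by \eqref{eq:logs}. The three operators commute with morphisms in $\cO$, and we have already seen that $V\mapsto V^A$ is exact.
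\end{proof}

\subsection{Evaluation modules}

For $a\in\C$, put $X=a+h/2\in U(\slt)$. The evaluation homomorphism $\mathrm{ev}_a\colon Y\to U(\slt)$ is given by
\begin{equation}\label{eq:ev}
x^+(p)\mapsto p(X)e,\qquad x^-(p)\mapsto f\,p(X),\qquad
\xi(u)\mapsto\frac{(u-a-\frac12)^2-\mathsf C}{(u-X)(u-X-1)},
\end{equation}
where $\mathsf C=ef+\frac14(h-1)^2$ is the Casimir element. The defining relations follow from $Xe=e(X+1)$ and $Xf=f(X-1)$, together with the fact that the last fraction equals $1+ef/(u-X)-fe/(u-X-1)$.

Let $\mathcal P$ be the category of $\slt$-modules of finite length whose composition factors are simple highest weight modules of highest weight $0$ or $-2$. The functor $\mathrm{ev}_a^*$ maps $\mathcal P$ into $\cO$, and it sends the trivial module to the trivial module.

\begin{lem}\label{lem:ev}
Let $V\in\mathcal P$. If $a\in A$, then $\Phi_A(\mathrm{ev}_a^*V)=V$. If $a\notin A$, then $\Phi_A(\mathrm{ev}_a^*V)$ is the vector space $V$ with the zero action of $\slt$. Both identifications are natural in $V$.
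\end{lem}

\begin{proof}
On $V$, the eigenvalues of $X$ lie in $a+\Z$, and $\mathsf C-\frac14$ is nilpotent. By \eqref{eq:ev}, all poles of $\xi(u)^{\pm1}$ therefore lie in $a+\Z$. Moreover, $x^\pm(p)$ and $b\langle p\rangle$ depend only on the components of $p\in\cF$ at the points of $a+\Z$.

If $a\in A$, we get $b\langle1_A\rangle=b\langle1\rangle=0$ and $k(u)=1$. Hence $\mathsf e=e$ and $\mathsf f=f$. If $a\notin A$, then $b\langle1_A\rangle$, $\mathsf e$, $\mathsf f$ and $\mathsf h$ all vanish.
\end{proof}

Let $\fb=\C h\oplus\C e$. We write $\Delta(m)$ and $\nabla(m)$ for the Verma module and the dual Verma module of $\slt$ of highest weight $m$. The module $L=\Delta(-2)$ is simple. Let $E$ be induced from the two-dimensional $\fb$-module on which $e$ acts by zero and $h$ acts by a Jordan block with eigenvalue $-2$. We have exact sequences
\begin{gather}
0\to\C\to\nabla(0)\to L\to0,\label{s1}\\
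0\to L\to E\to L\to0,\label{s2}\\
0\to L\to\Delta(0)\to\C\to0.\label{s3}
\end{gather}
Splicing them gives an exact sequence in $\mathcal P$:
\begin{equation}\label{eq:three}
0\to\C\to\nabla(0)\to E\to\Delta(0)\to\C\to0.
\end{equation}

\begin{lem}\label{lem:class}
The class of \eqref{eq:three} in $\Ext^3_{U(\slt)}(\C,\C)$ is non-zero.
\end{lem}

\begin{proof}
All extension groups in this proof are taken over $U(\slt)$. The sequence \eqref{s2} does not split, since $h$ is not semisimple on $E$. So it suffices to show that the connecting maps
\[
\Ext^1(L,L)\to\Ext^2(L,\C)\to\Ext^3(\C,\C)
\]
of \eqref{s1} and \eqref{s3} are injective. Their kernels are quotients of $\Ext^1(L,\nabla(0))$ and of $\Ext^2(\Delta(0),\C)$, respectively.

By Shapiro's lemma, the first of these groups is $H^1(\fb,\nabla(0)\otimes\C_2)$, where $\C_2$ is the one-dimensional $\fb$-module of weight $2$. The element $e$ acts surjectively on $\nabla(0)$, with kernel the highest weight line. Hence this group is $H^1(\C h,\C_2)=0$. The second group is $H^2(\fb,\C)$, which vanishes because $\fb$ is the non-abelian Lie algebra of dimension two.
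\end{proof}

\begin{thm}\label{thm:three}
Let $c_a\in\Ext^3_\cO(\C,\C)$ be the class obtained by applying $\mathrm{ev}_a^*$ to \eqref{eq:three}. If $a$ runs over a set of representatives for $\C/\Z$, then the classes $c_a$ are linearly independent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:sl2}, each $A\in\C/\Z$ gives a linear map
\[
\Phi_A\colon\Ext^3_\cO(\C,\C)\to\Ext^3_{U(\slt)}(\C,\C).
\]
If $a\in A$, then $\Phi_A(c_a)\neq0$ by Lemmas \ref{lem:ev} and \ref{lem:class}. If $a\notin A$, then $\Phi_A(c_a)$ is represented by an exact sequence of modules with zero action. Such a sequence splits, so $\Phi_A(c_a)=0$. Applying the maps $\Phi_A$ to a linear relation among the $c_a$ shows that all its coefficients vanish.
\end{proof}

Since $\C/\Z$ is uncountable, Theorem B follows from Theorem \ref{thm:three} and Proposition \ref{prop:ext}.

\end{document}
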